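# Markov Channels with Feedback: Strong Converse, Finite Blocklength, and Computability

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove coding theorems for finite-state Markov channels with feedback, with no mixing hypothesis and with the state hidden from both terminals. First, we show that the capacity for an unknown initial state is the smallest of the best-case capacities of the closed classes of states. Second, we show that at each fixed error probability the logarithm of the largest message set is $TC+O(\sqrt T)$ at blocklength $T$, with explicit constants. For a strongly connected channel this holds under every initial distribution. Third, we deduce that this capacity can be computed to any accuracy for every rational channel. Fourth, for an arbitrary channel and initial distribution we find the limiting probability of correct decoding at all but finitely many rates. This gives a necessary and sufficient condition for the strong converse, in place of the hypothesis of Tatikonda and Mitter that an average cost optimality equation has a bounded solution.

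Keywords: Feedback capacity, Finite-state channels, Directed information, Strong converse, Finite blocklength, Computability

## 1 Introduction

This paper determines the rates at which a finite-state Markov channel can be used with feedback, and bounds how fast the capacity is approached. Our starting point is the work of Tatikonda and Mitter [19], who extended the Verdú–Han formula [23] to channels with feedback. For Markov channels they maximized directed information by a dynamic program whose state is a distribution on distributions of the channel state. Their theorem 7.4 states that if the average cost optimality equation (ACOE) of this program has a bounded solution, then its constant is the capacity and the strong converse holds. As they point out, their sufficient condition for such a solution is hard to check from the channel.

Later work followed Gallager [5]. Permuter, Weissman, and Goldsmith [14] placed the capacity between two limits of directed information, and showed that these agree for indecomposable channels without intersymbol interference. The lower limit is the capacity when every initial state is possible [1]. Permuter, Cuff, Van Roy, and Weissman [13] treated strongly connected unifilar channels with a known initial state. There the encoder can compute the state and steer it to the best one. Dabora and Goldsmith [3] used feedback to synchronize to the best state for a class of channels whose state is a function of recent inputs and outputs. Shemuel, Sabag, and Permuter [18] give the state to the encoder.

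The directed information formula is stated for all strongly connected channels in [10] and [20]. The proofs known to us cover subclasses such as those above and the stationary channels of Kim [11]. The full statement follows from our results. We know of no earlier strong converse or $O(\sqrt T)$ bound for all strongly connected channels, even unifilar ones.

The algorithmic results for general channels have been negative. Elkouss and Pérez-García [4] showed that capacity without feedback is uncomputable. Grigorescu, Boche, Schaefer, and Poor [8] showed that feedback capacity is not a computable function of real channel parameters. They left open whether the directed information formula converges effectively, even in the unifilar case. Majumdar [12] studies undecidability of the exact capacity. We show that approximation is always possible when the initial state is unknown and the zero entries of the channel are given.

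Several of our tools come from elsewhere. Threshold decoding is due to Shannon [17], and steering the state appears in [13], [3]. Conditioning on correct decoding is the method of Gu and Effros [9] and Tyagi and Watanabe [21]. Section 5 borrows from the theory of long-run values in partially observed control [16], in particular the use of invariant measures [22] and of supports of beliefs [2]. The main new step is a restart argument that needs no knowledge of the state and bounds the fluctuations of the information density of every code.

Our contributions are the following.

(1) For every Markov channel with unknown initial state, and every strongly connected channel with any initial distribution, we prove direct and converse bounds that match to order $\sqrt T$ (theorem 4.1).

(2) We show that the capacity in these cases is computable (corollary 4.1).

(3) For every channel and initial distribution we characterize the capacity, the limit of the directed information, and the strong converse rate (theorem 5.1).

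(4) We obtain the capacity and strong converse statements of [19, theorem 7.4] as a special case, with an exponential strong converse (corollary 5.1).

## 2 Feedback and the Hidden State

Three difficulties shape the arguments below.

*The initial state need not be forgotten.* Take two states $0,1$ and outputs $0,1,e$. An input $(z,x)\in\{0,1\}^2$ leaves the state unchanged. It produces $x$ if $z$ is the state and $e$ otherwise. A fifth input flips the state and produces $e$. With a known initial state the capacity is $\log 3$. Without feedback, one of the two initial states produces $e$ at least half of the time on average, so the worst-case capacity is at most $\frac32\log 2$. Thus theorem 4.1 is false without feedback.

*The encoder cannot see whether steering has worked.* It can reach a good state with positive probability, but it may never learn the state. It can, however, compute the information density that it would have accumulated had it succeeded. We let it start again whenever this quantity falls too low. The decoder is not told when this happens and sums over the possibilities.

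*Directed information need not give the capacity.* Suppose the first transition leads, with equal probabilities, to an absorbing noiseless binary state or to an absorbing useless state. The directed information rate is $\frac12\log2$ and the capacity is zero. Section 5 shows that in general the two quantities solve two different stopping problems.

## 3 Markov Channels with Feedback

Let $\mathcal S,\mathcal A,\mathcal B$ be finite state, input, and output alphabets, and put $m=|\mathcal S|$. Logarithms are natural. A *Markov channel* is a kernel $p(b,s'\mid s,a)$, which gives the law of $(B_t,S_{t+1})$ given $(S_t,A_t)$ and the past. We write $P_\pi$ when $S_1$ has law $\pi$, and identify a state $s$ with the point mass at $s$.

A *code-function* of length $T$ is a sequence of maps $f_t:\mathcal B^{t-1}\to\mathcal A$, $t\le T$. A *code* consists of $M$ code-functions and a decoder acting on $B^T$. The message $W$ is uniform and independent of $S_1$.

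**Definition 3.1** *Let $M_\pi(T,\epsilon)$ be the largest size of a code of length $T$ with error probability at most $\epsilon$ under $P_\pi$. Let $C(\pi)$ be the supremum of $\liminf\frac1T\log M_T$ over sequences of codes whose error probability under $P_\pi$ tends to zero. Define $M_*(T,\epsilon)$ and $C_*$ in the same way, using the largest error probability over all initial states.*

Note that $C_*\le C(\pi)$, with equality when $\pi$ has full support.

For a random code-function $F$, independent of $S_1$, the *information density* is
$$i_t=\log\frac{P_\pi(B^t\mid F)}{P_\pi(B^t)},\qquad i_0=0 .$$
We use two facts from [19]. First, $I(F;B^T)$ equals the directed information $I(A^T\to B^T)$, and every causal input distribution is induced by some $F$ (lemmas 5.2–5.4 there). Second, if $F$ is the transmitted code-function of a code with $M$ messages and error probability at most $\epsilon$, then
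$$1-\epsilon\le P_\pi(i_T>\log M-\gamma)+e^{-\gamma}\qquad\text{for all }\gamma>0. \tag{1}$$
This is lemma 5.5 there, which follows from [23]. Put
$$C_T(\pi)=\frac1T\max_F I_\pi(F;B^T),\qquad \underline C_T=\frac1T\max_F\min_s I_s(F;B^T).$$

Let $p(s'\mid s,a)=\sum_bp(b,s'\mid s,a)$. Draw an edge from $s$ to $s'$ if this is positive for some $a$. A *closed class* is a strongly connected component that no edge leaves. Some closed class is reachable from every state. The channel is *strongly connected* if $\mathcal S$ is itself a closed class.

For a closed class $\mathcal G$, let $C_{\mathcal G}$ be the worst-case capacity $C_*$ of the channel restricted to $\mathcal G$. Let $\overline C_T(\mathcal G)=\max_{s\in\mathcal G}C_T(s)$.

With $p_{\min}$ the smallest positive value of $p(s'\mid s,a)$, define
$$\lambda=\frac{p_{\min}^{\,m-1}}m,\qquad \beta=2+m\log|\mathcal B|+\log(16(m+1))+8\log\frac{16}\lambda,\qquad K=\beta\sqrt{\frac{8m}\lambda}. \tag{2}$$
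Restricting the channel to a closed class does not increase $K$.

### 3.1 Schemes and Scores

We will need to use an information density in states for which it was not designed.

**Definition 3.2** *A* scheme *of length $n$ consists of a random seed $V$, a code-function of length $n$ determined by $V$, and* scores *$L_k(V,b^k)\ge0$, $0\le k\le n$. We require $L_0=1$ and $E\,L_k(V,b^k)\le1$ for every fixed $b^k$.*

When a scheme is run, its seed is independent of the starting state, and $L_k$ stands for $L_k(V,B^k)$. The basic example has $V=F$ and $L_k=P_\pi(b^k\mid F)/P_\pi(b^k)$. Such ratios are taken to be zero when the denominator vanishes. The next lemma involves only the final score.

**Lemma 3.1** *For every scheme of length $T$, every $\pi$, every $M$, and every $\gamma>0$, there is a code with $M$ messages whose error probability under $P_\pi$ is at most*
$$P_\pi(\log L_T<\log M+\gamma)+e^{-\gamma}.$$
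*Also, the code-function $F$ of the scheme satisfies $I_\pi(F;B^T)\ge E_\pi\log L_T$.*

**Proof:** Draw an independent seed for each message. Decode to the unique message with score at least $Me^\gamma$, if there is one. The seed of a message that was not sent is independent of $B^T$. By Markov's inequality its score reaches the threshold with probability at most $e^{-\gamma}/M$. This proves the first claim. For the second, $I(F;B^T)=I(V;B^T)$, and Jensen's inequality gives
$$E\log\frac{L_T\,P_\pi(B^T)}{P_\pi(B^T\mid V)}\le\log\sum_{b^T}P_\pi(b^T)\,E\,L_T(V,b^T)\le0.\qquad\square$$

### 3.2 Interconnection of Attempts

Suppose that each state $\hat s$ is assigned a scheme and a *target* state reachable from $\hat s$. Following a shortest path, fix an input word of length at most $m-1$ that takes $\hat s$ to its target with probability at least $p_{\min}^{m-1}$.

An *attempt* has three steps. The encoder guesses $\hat s$ uniformly from $\mathcal S$, sends the word of $\hat s$, and runs the scheme of $\hat s$ with a fresh seed. The run ends at a time determined by the encoder's randomness and the outputs. Call the attempt a *hit* if the scheme starts in its target state. Given the whole past, including the current state, a hit has probability at least $\lambda$. The state in which the scheme starts is independent of the fresh seed.

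The encoder makes attempts one after another. Let $V_j$ be all the randomness it draws for attempt $j$, and let $L_k(V_j,\cdot)$ be the scores of the scheme selected. Each attempt will use the channel at least once, so $V_1,\dots,V_T$ determine a code-function of length $T$.

A *parsing* of $b^T$ divides a prefix of $b^T$ into a gap, a segment $y_1$, a gap, a segment $y_2$, and so on up to $y_q$, where $1\le q\le T$. Each gap has length between $0$ and $m$. Segment $y_j$ has a length $k_j\ge0$ not exceeding the length of the schemes. Put
$$\kappa(k)=\log\big(2(m+1)(k+1)(k+2)\big)\le\log(4(m+1))+2\log(k+1).$$

**Lemma 3.2** *There is a function $\widehat L_T(V_1,\dots,V_T,b^T)\ge0$, with mean at most one for each fixed $b^T$, such that every parsing satisfies*
$$\log\widehat L_T\ge\sum_{j=1}^q\big[\log L_{k_j}(V_j,y_j)-\kappa(k_j)\big].$$

**Proof:** Let $\widehat L_T$ be the sum over all parsings of $\prod_je^{-\kappa(k_j)}L_{k_j}(V_j,y_j)$. The $V_j$ are independent, so each term has mean at most $\prod_je^{-\kappa(k_j)}$. Since $(m+1)\sum_{k\ge0}e^{-\kappa(k)}=\frac12$, the total mean is at most $\sum_{q\ge1}2^{-q}=1$. $\square$

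In our applications the segment of an attempt consists of the outputs of its scheme, except that the last output may be discarded. A gap then contains at most one discarded output and one steering word, so its length is at most $m$.

## 4 Coding Theorem for Markov Channels

This section proves our first main result.

**Theorem 4.1** *For every Markov channel, every $T\ge1$, and every $0<\epsilon<1$ the following hold.*

(1) *For each closed class $\mathcal G$,*
$$\overline C_T(\mathcal G)-\frac K{\sqrt T}\le C_{\mathcal G}\le\overline C_T(\mathcal G)+\frac{\log m}T .$$

(2) $C_*=\min_{\mathcal G}C_{\mathcal G}$.

(3) *The largest code satisfies*
$$TC_*-\frac{11K}\lambda\sqrt T\,\log\frac{2m}\epsilon\;\le\;\log M_*(T,\epsilon)\;\le\;TC_*+K\sqrt{\frac{2T}{1-\epsilon}}+\log\frac2{1-\epsilon}.$$

(4) *The directed information satisfies*
$$C_*-\frac{6K}{\lambda\sqrt T}\le\underline C_T\le C_*+\frac K{\sqrt T}.$$

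*If the channel is strongly connected, then for every $\pi$ parts (3) and (4) also hold with $M_\pi(T,\epsilon)$ and $C_T(\pi)$ in place of $M_*(T,\epsilon)$ and $\underline C_T$.*

The order $\sqrt T$ in part (3) cannot be reduced. It already occurs for the binary symmetric channel with feedback [15].

The idea is as follows. If some scheme gained much more than $C_*$ per step while never falling far behind, then repeated attempts would achieve a rate above $C_*$ from every state. So such gains are bounded. A large rise in the information density contains many such gains, one for each level that the density leaves for good. So large rises are unlikely, which is the converse. An optimal input cannot then afford large falls either, which gives the direct part.

### 4.1 Main Technical Lemmas

In this subsection the channel is strongly connected and $C=C_*$. Let $N_k$ be a simple symmetric random walk with $N_0=0$, independent of the seed and the channel. We add it to the log-score so that unsuccessful attempts end quickly and are cheap for the decoder to locate.

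**Lemma 4.1** *Take a scheme of length $n$ whose seed has finitely many values, and let $x\ge0$. Put $Y_k=\log L_k-kC+N_k$. Let $\sigma$ be the first $k$ with $x+Y_k<0$, or $\infty$ if there is none. Then for every state $s$,*
$$E_s[\,x+Y_n\,;\ \sigma>n\,]\le\frac2\lambda(x+\beta).$$

**Proof:** Let $g$ be the maximum of $E_s[x+Y_j;\sigma>j]$ over all $s$ and $0\le j\le n$. We bound $g$. If the maximum is attained at $j=0$ then $g=x$. Otherwise, shortening the scheme, assume it is attained at $j=n\ge1$ and $s=s^*$.

Make attempts with this scheme and with target $s^*$, using a fresh walk each time. Run the scheme for $\tau=\min(\sigma,n)$ steps and keep a segment of length $k=\min(\sigma-1,n)$. The attempt uses the channel $\theta\le k+m$ times. Its net gain $D=\log L_k-\kappa(k)-\theta C$ satisfies
$$D\ge(x+Y_k)-x-N_k-m\log|\mathcal B|-\kappa(k). \tag{3}$$
We estimate the means of these terms given everything before the attempt.

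We always have $x+Y_k\ge0$, and after a hit its mean is at least $g$. Hence $E(x+Y_k)\ge\lambda g$. Optional stopping gives $EN_\tau=0$, so $EN_k\le1$.

For any starting state $s$ of the scheme, any $1\le j\le n$, and any $y>0$,
$$P_s(k\ge j)\le P_s(\sigma>j,\ x+Y_j>y)+P_s(0\le x+Y_j\le y)\overset{(a)}\le\frac gy+\frac{y/2+1}{\sqrt j}.$$
The first term in (a) comes from Markov's inequality and the definition of $g$. The second holds because $N_j$ is independent of $L_j$, lies in a lattice of spacing two, and has no atom larger than $1/\sqrt j$. Taking $y=j^{1/4}$ shows that $P_s(k\ge u)\le(g+2)u^{-1/4}$ for all real $u\ge1$. Therefore
$$E\log^+k\le\int_0^\infty\min\{1,(g+2)e^{-z/4}\}\,dz=4\log(g+2)+4 .$$
Since $\log(k+1)\le\log2+\log^+k$, inequality (3) shows that the conditional mean of $D$ is at least
$$\eta=\lambda g-x-9-m\log|\mathcal B|-\log(16(m+1))-8\log(g+2).$$

Suppose that $\eta>0$. The gains $D_1,D_2,\dots$ of successive attempts lie in a finite set of real numbers. The strong law for bounded martingale differences gives $\liminf\frac1q\sum_{j\le q}D_j\ge\eta$ almost surely, from every initial state. By time $T$ at least $T/(n+m)-1$ attempts are complete, and they occupy at least $T-n-m$ channel uses. Lemma 3.2 gives
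$$\liminf_{T\to\infty}\frac1T\log\widehat L_T\ge C+\frac\eta{n+m}\quad\text{a.s.}$$
By lemma 3.1 with $\pi$ uniform, a rate above $C$ is then achievable from all initial states at once. This contradicts the definition of $C$.

Hence $\eta\le0$. The inequality $\log z\le z-1$ at $z=\lambda(g+2)/16$ gives
$$8\log(g+2)\le\frac{\lambda g}2-7+8\log\frac{16}\lambda.$$
Together these yield $\lambda g/2\le x+\beta$. $\square$

**Lemma 4.2** *For every $\pi$ and every random code-function of length $T$, the process $Z_t=i_t-tC$ satisfies*
$$E_\pi\Big[\Big(\max_{0\le t\le T}(Z_T-Z_t)\Big)^2\Big]\le K^2T .$$

**Proof:** Put $Y_t=Z_t+N_t$ and $\Delta_t=\max_{t\le u\le T}(Y_T-Y_u)$. Then $\Delta_0\ge\dots\ge\Delta_T=0$. The quantity $\Delta_0^2$ is a convex function of the path of $N$, which has mean zero. By Jensen's inequality it is enough to show $E\Delta_0^2\le K^2T$.

Let $x_t=1-\log P_\pi(B_t\mid B^{t-1})$. This is a function of $B^t$, and $Y_t-Y_{t-1}\le x_t$. If $\Delta_{t-1}>\Delta_t$ then $Y_u>Y_{t-1}$ for all $u\ge t$. In that case the event
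$$\Omega_t=\{x_t+Y_u-Y_t\ge0\text{ for }t\le u\le T\}$$
occurs. We then also have $\Delta_{t-1}=Y_T-Y_{t-1}\le x_t+Y_T-Y_t$ and $\Delta_{t-1}-\Delta_t\le x_t$. So in every case
$$\Delta_{t-1}^2-\Delta_t^2\le2x_t\,(x_t+Y_T-Y_t)\,1_{\Omega_t}. \tag{4}$$

Fix $b^t$ of positive probability. Define a scheme of length $T-t$ as follows. Its seed is $F$ with law $P_\pi(\cdot\mid b^t)$, its code-function is the continuation of $F$ after $b^t$, and its scores are
$$L_k=\frac{P_\pi(b_{t+1}^{t+k}\mid F,b^t)}{P_\pi(b_{t+1}^{t+k}\mid b^t)} .$$
Along the actual outputs, $\log L_k=i_{t+k}-i_t$.

Given $b^t$, the state $S_{t+1}$ may depend on $F$. However, $P_\pi(f,s\mid b^t)\le P_\pi(f\mid b^t)$ for every $s$. So the conditional mean of a nonnegative function of $F$, the later outputs, and the later steps of the walk is at most the sum over $s$ of its means when this scheme is run from $s$. Lemma 4.1 gives
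$$E\big[(x_t+Y_T-Y_t)1_{\Omega_t}\mid b^t\big]\le\frac{2m}\lambda(x_t+\beta).$$

Finally, $P_\pi(x_t>1+\log|\mathcal B|+y)\le e^{-y}$ for $y\ge0$. Hence $Ex_t^2\le(2+\log|\mathcal B|)^2+1\le\beta^2$. Summing (4) over $t$ gives
$$E\Delta_0^2\le\frac{4m}\lambda\sum_{t=1}^TE[x_t^2+\beta x_t]\le\frac{8m\beta^2}\lambda T=K^2T.\qquad\square$$

### 4.2 Proof of the Coding Theorem

We return to an arbitrary channel and write $c=\min_{\mathcal G}C_{\mathcal G}$. We prove part (1), and then parts (3) and (4) with $c$ in place of $C_*$. Part (2) follows from part (3) on taking $\epsilon$ fixed in the upper bound and $\epsilon=1/T$ in the lower bound.

**Converse Theorem:** Let $\pi$ be supported on a closed class $\mathcal G$. Lemma 4.2, applied to the restricted channel, shows that every input satisfies
$$E_\pi\big[\big((i_T-TC_{\mathcal G})^+\big)^2\big]\le K^2T.$$
In particular $C_T(\pi)\le C_{\mathcal G}+K/\sqrt T$. This is the left inequality of part (1).

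Now apply (1) with $\gamma=\log\frac2{1-\epsilon}$. If $d=\log M-\gamma-TC_{\mathcal G}$ is positive, Markov's inequality gives $(1-\epsilon)/2\le K^2T/d^2$. Hence
$$\log M_\pi(T,\epsilon)\le TC_{\mathcal G}+K\sqrt{\frac{2T}{1-\epsilon}}+\log\frac2{1-\epsilon}.$$
Choosing $\mathcal G$ with $C_{\mathcal G}=c$ gives the upper bounds in parts (3) and (4). For a strongly connected channel the argument applies to every $\pi$.

The right inequality of part (1) is the usual subadditivity bound [5], [14]. For a code of length $qT$ started in $\mathcal G$,
$$I(W;B^{qT})\le\sum_{j=0}^{q-1}\Big[\log m+I\big(W;B_{jT+1}^{jT+T}\mid B^{jT},S_{jT+1}\big)\Big]\le q\big[\log m+T\overline C_T(\mathcal G)\big].$$
Now use Fano's inequality and let $q\to\infty$.

**Direct Theorem:** For each closed class choose a state $s_{\mathcal G}$ and an input attaining $\overline C_T(\mathcal G)$. The information density under $P_{s_{\mathcal G}}$ defines a scheme of length $T$. Let $Z_t=i_t-tC_{\mathcal G}$. Under $P_{s_{\mathcal G}}$, part (1) gives $EZ_T\ge-\log m$. By lemma 4.2 the nonnegative variable
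$$-\min_{0\le t\le T}Z_t=\max_{0\le t\le T}(Z_T-Z_t)-Z_T$$
has mean at most $K\sqrt T+\log m$. Put $x=2(K\sqrt T+\log m)$. Since $c\le C_{\mathcal G}$, Markov's inequality gives
$$P_{s_{\mathcal G}}\big(\log L_k\ge kc-x\text{ for all }k\le T\big)\ge\tfrac12. \tag{5}$$

Assign to each state a closed class $\mathcal G$ reachable from it, together with the target $s_{\mathcal G}$ and the scheme just chosen. Abandon an attempt at the first $k$ with $\log L_k<kc-x$, and discard that output. Stop at time $T$, and let $q$ be the number of attempts begun. By (5), each attempt is the last with conditional probability at least $\lambda/2$. Under every initial distribution, therefore,
$$P(q>j)\le e^{-\lambda j/2}\quad(j=0,1,\dots),\qquad Eq\le2/\lambda.$$

Every retained segment satisfies $\log L_{k_j}\ge k_jc-x$. If time runs out during a steering word, the last segment is empty. Each attempt spends at most $m$ channel uses outside its segment, so $\sum_jk_j\ge T-qm$. Lemma 3.2 gives
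$$\log\widehat L_T\ge Tc-q\big(x+m\log|\mathcal B|+\kappa(T)\big)\overset{(a)}\ge Tc-3K\sqrt T\,q, \tag{6}$$
where (a) holds because $\log(T+1)\le\sqrt T$ and hence $2\log m+m\log|\mathcal B|+\kappa(T)\le\beta\sqrt T$.

Taking means in (6) and using lemma 3.1 gives $I_\pi(F;B^T)\ge Tc-6K\sqrt T/\lambda$, with the same $F$ for every $\pi$. This proves the lower bound in part (4).

For part (3) put $\gamma=\log(2m/\epsilon)\ge\log2$ and $j=\lceil2\gamma/\lambda\rceil\le3.5\gamma/\lambda$. Let
$$M=\big\lfloor\exp(Tc-3K\sqrt T\,j-\gamma)\big\rfloor.$$
If $M=0$ the claimed lower bound is negative and there is nothing to prove. Otherwise lemma 3.1 and (6) give a code with $M$ messages and error probability at most $2e^{-\gamma}=\epsilon/m$ under the uniform initial distribution. Its error probability is then at most $\epsilon$ from each state. Since $K\ge4$,
$$\log M\ge Tc-\frac{10.5K}\lambda\sqrt T\,\gamma-2\gamma\ge Tc-\frac{11K}\lambda\sqrt T\,\gamma .$$
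As $M_\pi\ge M_*$, this completes the proof of theorem 4.1. $\square$

### 4.3 Computing the Capacity

**Corollary 4.1** *There is an algorithm that, given a Markov channel with rational entries and a rational $\delta>0$, computes $C_*$ to within $\delta$. It therefore computes $C(\pi)$ whenever $\pi$ has full support or the channel is strongly connected.*

**Proof:** Find the closed classes and choose $T\ge(2K/\delta)^2$. By theorem 4.1, $\min_{\mathcal G}\max_{s\in\mathcal G}C_T(s)$ is within $\delta/2$ of $C_*$. Each $TC_T(s)$ is the capacity of an explicit finite memoryless channel, from code-functions to $\mathcal B^T$. It can therefore be computed to any accuracy. $\square$

The same proof works for computable real entries if the zero entries are specified. This information is not available in the setting of [8], so there is no conflict with that paper.

The corollary does not extend to all channels with a known initial state. To see this, embed a probabilistic automaton in a channel, in the manner of [4]. The inputs are the letters of the automaton and a stop symbol. The output is $0$ until the stop symbol has been sent. The channel then enters an absorbing state, which is a noiseless binary channel if the automaton accepts and always outputs $0$ otherwise.

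If the supremum of the acceptance probabilities is one, the capacity from the start state is $\log2$. If it is $\alpha<1$, every message produces the all-zero output with probability at least $1-\alpha$, and the capacity is zero. Distinguishing these two cases is undecidable [6].

## 5 General Initial Distributions

We now treat an arbitrary channel with an arbitrary known initial distribution, which is the setting of [19]. The example just given shows that the answer must contain a control problem. We show that it consists of a stopping problem and finitely many rates.

Let $r(b\mid\pi,a)=\sum_{s,s'}\pi(s)p(b,s'\mid s,a)$. The encoder's conditional law $\Pi_t$ of $S_t$ satisfies $\Pi_1=\pi$ and
$$\Pi_{t+1}(s')\,r(B_t\mid\Pi_t,A_t)=\sum_s\Pi_t(s)\,p(B_t,s'\mid s,A_t). \tag{7}$$
Given the code-function and $B^{t-1}$, the output $B_t$ has law $r(\cdot\mid\Pi_t,A_t)$. These are the filtering identities of [19, section 6]. Write $X_t=(\Pi_t,A_t,B_t)$.

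**Definition 5.1** *A stationary law $\mu$ of $(X_t)_{t\in\mathbb Z}$ is* admissible *if (7) holds almost surely and the conditional law of $B_1$ given $(X_{-\infty}^0,\Pi_1,A_1)$ is $r(\cdot\mid\Pi_1,A_1)$. Its* rate *is*
$$J(\mu)=H_\mu(B_1\mid B_{-\infty}^0)-E_\mu H\big(r(\cdot\mid\Pi_1,A_1)\big)=I_\mu(A_1,\Pi_1;B_1\mid B_{-\infty}^0).$$
*For $U\subseteq\mathcal S$, let $\rho(U)$ be the supremum of $J(\mu)$ over ergodic admissible $\mu$ with $\mu(\operatorname{supp}\Pi_1=U)>0$. Put $\rho(U)=0$ if there is no such $\mu$.*

**Definition 5.2** *A* plan *consists of a code-function, a bounded stopping time $\tau\ge0$ of the outputs, and a set $U\subseteq\mathcal S$ determined by $B^\tau$. Taking suprema over plans, define*
$$h_R(\pi)=\sup P_\pi\big(S_{\tau+1}\in U,\ \rho(U)\ge R\big),\qquad v(\pi)=\sup E_\pi\big[\rho(U)\,;\,S_{\tau+1}\in U\big].$$

Let $Q_T(R,\pi)$ be the supremum of the probability of correct decoding under $P_\pi$ over codes of length $T$ with at least $e^{RT}$ messages. The *strong converse* holds at $\pi$ if $Q_T(R,\pi)\to0$ for all $R>C(\pi)$. Let $\mathcal S_\pi$ be the set of states reachable from the support of $\pi$ in zero or more steps.

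**Theorem 5.1** *For every Markov channel and every $\pi$ the following hold.*

(1) *If $R>0$ is not one of the finitely many values of $\rho$, then $\lim_TQ_T(R,\pi)=h_R(\pi)$. Consequently*
$$C(\pi)=\max\{\rho(U):h_{\rho(U)}(\pi)=1\}.$$

(2) $\lim_TC_T(\pi)$ *exists and equals* $v(\pi)$.

(3) *Let $C^+(\pi)=\max_{s\in\mathcal S_\pi}C(s)$. Then $C^+(\pi)=\max_{s\in\mathcal S_\pi}v(s)$. For $R>C^+(\pi)$, $Q_T(R,\pi)$ tends to zero exponentially. For $R<C^+(\pi)$, $\liminf_TQ_T(R,\pi)>0$. Thus the strong converse holds if and only if no reachable state has capacity greater than $C(\pi)$.*

### 5.1 Stationary Laws and Codes

We first obtain codes from stationary laws, and then stationary laws from codes.

**Lemma 5.1** *If $0<R<\rho(U)$, there are codes with $\lceil e^{RT}\rceil$ messages whose error probability tends to zero from every initial state in $U$.*

**Proof:** Choose an ergodic admissible $\mu$ with $J(\mu)>R$ such that $\Omega=\{\operatorname{supp}\Pi_1=U\}$ has positive probability. Let the seed $V$ consist of $\Pi_1$, distributed as under $\mu$, and a sequence of independent uniform variables. The code-function $F$ uses the $t$-th uniform variable to draw $A_t$ from $\mu(\cdot\mid\Pi_1,A^{t-1},B^{t-1})$. Put $L_T(V,b^T)=P_{\Pi_1}(b^T\mid F)/\mu(b^T)$.

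Consider the auxiliary experiment in which $S_1$ is drawn from $\Pi_1$. By admissibility and induction, $(X_t)_{t\ge1}$ has the same law in this experiment as under $\mu$. It follows that $E\,L_T(V,b^T)\le1$. The ergodic theorem and the Shannon–McMillan–Breiman theorem give
$$\frac1T\log L_T=\frac1T\sum_{t=1}^T\log r(B_t\mid\Pi_t,A_t)-\frac1T\log\mu(B^T)\longrightarrow J(\mu)\quad\text{a.s.} \tag{8}$$

Now condition the seed on $\Omega$ and use the score $\mu(\Omega)L_T$, which again has mean at most one. Run this scheme from a fixed $s\in U$. Since $\Pi_1(s)>0$ on $\Omega$, the resulting law of $(V,B^\infty)$ is absolutely continuous with respect to its law in the auxiliary experiment. So (8) still holds. Apply lemma 3.1 with the uniform distribution on $U$. $\square$

**Lemma 5.2** *For each $T$ in an infinite set, let $W$ be a finite random variable, independent of $S_1$, that determines a code-function. Let $P_T$ be the law of $(W,B^T)$ under $P_\pi$, and let $P'_T$ satisfy $D(P'_T\|P_T)=o(T)$. Then there is an admissible $\mu$ with the following properties.*

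(1) $J(\mu)\ge\limsup\frac1TI_{P'_T}(W;B^T)$.

(2) *The law of $\Pi_1$ under $\mu$ is a weak limit point of $\frac1T\sum_{t\le T}P'_T(\Pi_t\in\cdot)$.*

(3) *Almost every ergodic component $\nu$ of $\mu$ is admissible, and $J(\mu)$ is the average of $J(\nu)$.*

**Proof:** See the appendix. $\square$

**Lemma 5.3** *The functions $h_R$ and $v$ are continuous. Under any code-function, $h_R(\Pi_t)$ and $v(\Pi_t)$ are supermartingales. If $\nu$ is ergodic and admissible, then $v(\Pi_1)\ge J(\nu)$ holds $\nu$-almost surely. If also $J(\nu)\ge R$, then $h_R(\Pi_1)=1$ holds $\nu$-almost surely.*

**Proof:** Each function is a supremum of linear functions of $\pi$ with uniformly bounded coefficients, and so is Lipschitz. One may send any input $a$ and then follow a nearly optimal plan for the updated distribution $\pi_{a,b}$. Hence $h_R(\pi)\ge\sum_br(b\mid\pi,a)h_R(\pi_{a,b})$, and likewise for $v$.

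By the definition of $\rho$, we have $\rho(\operatorname{supp}\Pi_1)\ge J(\nu)$ almost surely under $\nu$. The plan with $\tau=0$ and $U=\operatorname{supp}\Pi_1$ gives the last two claims. $\square$

### 5.2 Proof of the General Coding Theorem

**Converse Theorem:** Fix $R>0$ and $0<\delta<1$. For a code with $M\ge e^{RT}$ messages, let $\Omega_T$ be the event that decoding is correct and $h_R(\Pi_t)\le1-\delta$ for all $t\le T$. We claim that for some $\alpha>0$ we have $P_\pi(\Omega_T)\le e^{-\alpha T}$ for all large $T$ and all such codes.

If not, there is a sequence of codes with $T\to\infty$ and $d_T=-\log P_\pi(\Omega_T)=o(T)$. Let $P'_T=P_T(\cdot\mid\Omega_T)$, so that $D(P'_T\|P_T)=d_T$. Under $P'_T$ the message is a function of $B^T$, and no message has probability above $e^{d_T}/M$. Hence $I_{P'_T}(W;B^T)\ge RT-d_T$.

Lemma 5.2 gives an admissible $\mu$ with $J(\mu)\ge R$. Under $\mu$, $\Pi_1$ lies almost surely in the closed set $\{h_R\le1-\delta\}$. Some admissible ergodic component has both of these properties. This contradicts lemma 5.3 and proves the claim.

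The maximal inequality for nonnegative supermartingales now gives, for large $T$,
$$Q_T(R,\pi)\le\frac{h_R(\pi)}{1-\delta}+e^{-\alpha T}. \tag{9}$$
Letting $T\to\infty$ and then $\delta\to0$ shows that $\limsup_TQ_T(R,\pi)\le h_R(\pi)$.

Next apply lemma 5.2 with $P'_T=P_T$ and with inputs attaining $C_T(\pi)$. Then
$$\limsup_TC_T(\pi)\le J(\mu)\overset{(a)}\le E_\mu v(\Pi_1)\overset{(b)}\le v(\pi).$$
Here (a) is lemma 5.3 averaged over the ergodic components. Line (b) holds because $v$ is continuous and $E_\pi v(\Pi_t)\le v(\pi)$ for every $t$.

**Direct Theorem:** Fix a plan with $\tau\le n$ and follow it regardless of the message. Both terminals then know $\tau$ and $U$. If $\rho(U)>R$, continue with a code of length $T-n$ from lemma 5.1, of rate strictly between $R$ and $\rho(U)$. Use the same rate for all such $U$. This gives
$$\liminf_TQ_T(R,\pi)\ge P_\pi\big(S_{\tau+1}\in U,\ \rho(U)>R\big). \tag{10}$$
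If $R$ is not a value of $\rho$, the supremum of the right side over plans is $h_R(\pi)$. This proves the limit in part (1). The formula for $C(\pi)$ follows, since $R\mapsto h_R(\pi)$ is nonincreasing, left-continuous, and constant between consecutive values of $\rho$, with $h_0=1$ and $\rho(\emptyset)=0$.

For part (2), fix $\delta>0$ and let $W$ consist of independent uniform messages $W_U$, one for each set $U$. After the plan, send $W_U$ with a code of length $T-n$ and rate $(\rho(U)-\delta)^+$. The code is supplied by lemma 5.1, or has a single message if this rate is zero. The variable $W$ is independent of $(B^\tau,S_{\tau+1})$. By Fano's inequality,
$$I(W;B^T)\ge I(W;B^T\mid B^\tau,S_{\tau+1})-\log m\ge T\big(E_\pi[\rho(U);S_{\tau+1}\in U]-\delta\big)-o(T).$$
Hence $\liminf_TC_T(\pi)\ge v(\pi)$.

For part (3), let $\rho^+$ be the largest value of $\rho(U)$ over sets $U$ that meet $\mathcal S_\pi$. For $s\in\mathcal S_\pi$ we have $C(s)\le v(s)\le\rho^+$, by Fano's inequality, part (2), and the definition of $v$. Lemma 5.1 gives equality when $s$ lies in a maximizing $U$. So $C^+(\pi)=\max_{s\in\mathcal S_\pi}v(s)=\rho^+$.

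If $R>\rho^+$ then $h_R(\pi)=0$, and (9) gives exponential decay. If $R<\rho^+$, some input word reaches a maximizing $U$ with positive probability, and (10) applies. $\square$

### 5.3 The ACOE and the Strong Converse

**Corollary 5.1** *The capacity $C(\pi)$ is the same for all $\pi$ if and only if $\lim_TC_T(s)$ is the same for all states $s$. In that case, for every $\pi$,*
$$C(\pi)=\lim_TC_T(\pi)=C_*,$$
*and the probability of correct decoding decays exponentially at every rate above $C_*$. The condition holds for every strongly connected channel. It also holds under the hypothesis of [19, theorem 7.4].*

**Proof:** For every $\pi$ we have $C_*\le C(\pi)\le v(\pi)\le C^+(\pi)$. If $C(\cdot)$ is constant, the two ends are equal, and so $v$ is constant. Conversely, suppose $v(s)$ has the same value for all $s$. Parts (1) and (2) of theorem 4.1 show that $C_*$ has this value. Part (3) of theorem 5.1 shows that $C^+(\pi)$ does too, and gives the exponential decay.

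For a strongly connected channel the condition follows from theorem 4.1. Finally, suppose the ACOE has a solution with constant $V^*$, bounded function $w$, and a maximizing policy. By [19, section 7], the $T$-stage value of the dynamic program started from the known state $s$ is $TC_T(s)$. Iterating the ACOE $T$ times gives $|TC_T(s)-TV^*|\le2\sup|w|$. Hence $\lim_TC_T(s)=V^*$ for every $s$. $\square$

## 6 Conclusion

With feedback, an encoder can test a transmission while it is in progress and start again if it is failing. For this reason connectivity of the state graph can replace the mixing and observability assumptions of earlier coding theorems. It gives a strong converse, bounds of the correct order $\sqrt T$, and a computable capacity. For a general channel with a known initial distribution, the remaining difficulty is a stopping problem over finitely many sets of states.

We have not found the exact coefficient of $\sqrt T$, and the constants in (2) are too large for practical computation. We also do not know whether the ACOE has a bounded solution for every strongly connected channel. The coding theorems above do not require one.

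## A Appendix

### A.1 Lemma 5.2

Since $P'_T\ll P_T$, the variables $X_1,\dots,X_T$ are well defined functions of $(W,B^T)$ under $P'_T$. Give $X_t$ a fixed value for all other integers $t$. Let $\mu_T$ be the average over $t=1,\dots,T$ of the laws of $(X_{t-1+j})_{j\in\mathbb Z}$ under $P'_T$.

The sequence space is compact and metrizable. Pass to a subsequence along which $\frac1TI_{P'_T}(W;B^T)$ tends to its limsup and $\mu_T$ converges weakly to some $\mu$. Then $\mu$ is stationary and property (2) holds.

*Admissibility.* Equation (7) at $t=1$ defines a closed set of $\mu_T$-probability at least $1-1/T$. So (7) holds $\mu$-almost surely. The chain rule for divergence, Pinsker's inequality, and Jensen's inequality give
$$\delta_T:=\frac1T\sum_{t=1}^TE_{P'_T}\big\|P'_T(B_t=\cdot\mid W,B^{t-1})-r(\cdot\mid\Pi_t,A_t)\big\|_1\le\sqrt{\frac{2D(P'_T\|P_T)}T}\longrightarrow0 .$$
For a continuous function $\phi$ of $(X_{-k}^0,\Pi_1,A_1)$ and $b\in\mathcal B$, put
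$$\psi=\phi\cdot\big(1_{\{B_1=b\}}-r(b\mid\Pi_1,A_1)\big). \tag{A1}$$
This function is continuous. In the $t$-th shifted sequence the arguments of $\phi$ are functions of $(W,B^{t-1})$. Hence $|E_{\mu_T}\psi|\le\|\phi\|_\infty\delta_T$, and so $E_\mu\psi=0$. These identities give the required conditional law of $B_1$. It is enough to have them for a countable dense family of $\phi$ for each $k$.

*Property (1).* Entropy is uniformly continuous on the distributions on $\mathcal B$. Since $\delta_T\to0$,
$$\frac1TH_{P'_T}(B^T\mid W)\longrightarrow E_\mu H\big(r(\cdot\mid\Pi_1,A_1)\big).$$
Conditional entropy is concave in the joint law. So for each $k$,
$$\frac1TH_{P'_T}(B^T)\le\frac1T\sum_{t=1}^TH_{P'_T}(B_t\mid B_{t-k}^{t-1})\le H_{\mu_T}(B_1\mid B_{1-k}^0)\longrightarrow H_\mu(B_1\mid B_{1-k}^0).$$
Subtract the first limit from the second and let $k\to\infty$.

*Property (3).* Almost every ergodic component $\nu$ inherits (7). For each $\psi$ in (A1), the successive shifts of $\psi$ are bounded martingale differences under $\mu$. Their averages therefore tend to zero almost surely. By the ergodic theorem, $E_\nu\psi=0$ for almost every $\nu$. Using the countable family, almost every $\nu$ is admissible.

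The entropy rate of a stationary finite-alphabet process is the average of the entropy rates of its ergodic components [7]. The other term of $J$ is an expectation. Hence $J(\mu)$ is the average of $J(\nu)$. $\square$
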